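\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\mP{\mathbf{P}}
\def\mE{\mathbf{E}}
\def\1{\mathbf{1}}
\def\d{{\rm d}}
\def\LL{\mathcal{L}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}

\title{A universal limit theorem for the extremes of heavy-tailed branching L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the extremes of a supercritical branching L\'evy process whose spatial motion $\xi$ has no positive exponential moment. Nothing else is assumed about $\xi$. Let $Q_t(x)$ be the mean number of particles in $[x,\infty)$ at time $t$, divided by $t$. If the offspring law has a finite moment of some order greater than one, then the image of the particle configuration under $Q_t$ converges to a Cox cluster process whose law does not depend on $\xi$. The same holds for branching random walks. We deduce a classification of the affine limit laws of the maximum, and a uniform asymptotic formula for the Fisher--KPP equation with an arbitrary fat-tailed kernel.
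\end{abstract}

\section{Introduction}

\subsection{Model and notation}

Let $\{\xi_t,\mP\}$ be a real L\'evy process started from $0$, with L\'evy measure $\Pi$. Consider a population founded by one particle at the origin. Particles move as independent copies of $\xi$. At rate $\beta$, each of them is replaced, at its current position, by $k$ children with probability $p_k$, $k\ge0$. We write $\LL_t$ for the population at time $t$, $Z_t$ for its size, $\xi^v_t$ for the position of $v\in\LL_t$, and $\{\mathcal F_t\}$ for the natural filtration. The branching L\'evy process and its maximum are
$$\mathbb X_t:=\sum_{v\in\LL_t}\delta_{\xi^v_t},\qquad R_t:=\max_{v\in\LL_t}\xi^v_t,$$
with $\max\emptyset=-\infty$. The law of the process is denoted by $\P$.

Put $f(s):=\sum_kp_ks^k$ and suppose that $m:=\sum_kkp_k>1$. Let $\mathcal S$ be the event of survival and $\P^*:=\P(\cdot|\mathcal S)$. We make two assumptions throughout.

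\begin{assumption}\label{as1}
$\sum_kk^{1+\varepsilon_0}p_k<\infty$ for some $\varepsilon_0\in(0,1]$.
\end{assumption}

\begin{assumption}\label{as2}
$\mE(e^{\theta\xi_1})=\infty$ for every $\theta>0$.
\end{assumption}

Assumption \ref{as2} is just the definition of a heavy right tail. Define
$$\lambda:=\beta(m-1),\qquad W:=\lim_{t\to\infty}e^{-\lambda t}Z_t,\qquad \phi(\theta):=\E(e^{-\theta W}).$$
Under Assumption \ref{as1}, $\{W>0\}=\mathcal S$ almost surely; see \cite[Section III.7]{AN}. We also define a constant $\vartheta$ and a random variable $T$ by
\begin{equation}\label{def:T}
\vartheta:=\int_0^\infty e^{-\lambda r}\P(Z_r>0)\,\d r,\qquad
P(T=k):=\frac1\vartheta\int_0^\infty e^{-\lambda r}\P(Z_r=k)\,\d r,\quad k\ge1.
\end{equation}

For binary branching Brownian motion, Bramson \cite{Bramson} located $R_t$ at $\sqrt2t-\frac3{2\sqrt2}\log t$, and Lalley and Sellke \cite{LS} identified the limit law as a randomly shifted Gumbel law. Ren, Song and Zhang \cite{RSZ} treated motions whose L\'evy exponent is regularly varying at $0$ with index $\alpha\in(0,2)$. They proved convergence of the rescaled point process. When the right tail is not negligible and $e^{\lambda t}\Pi[h(t),\infty)\to1$, their result gives
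\begin{equation}\label{RSZ}
\lim_{t\to\infty}\P(R_t\le xh(t))=\phi(\vartheta x^{-\alpha}),\qquad x>0.
\end{equation}
For the same class, Luo, Ren, Song and Zhang \cite{LRSZ} obtained large deviations and almost sure results. The main tool in these papers is the principle of one big jump: an extreme particle owes its position to a single displacement. That principle needs a regular tail, and it is false under Assumption \ref{as2} alone. We show that there is nevertheless one limit theorem which holds for all heavy-tailed motions.

\subsection{Main results}

For $t>0$ and $x\in\R$, put
$$Q_t(x):=\frac{e^{\lambda t}}{t}\,\mP(\xi_t\ge x),\qquad \N_t:=\sum_{v\in\LL_t}\delta_{Q_t(\xi^v_t)}.$$
Since $Q_t$ is non-increasing, the rightmost particles give the smallest atoms of $\N_t$. Let $\N_\infty:=\sum_jT_j\delta_{e_j}$, where, given $W$, the $e_j$ form a Poisson process of rate $\vartheta W$ on $[0,\infty)$, and the $T_j$ are i.i.d.\ copies of $T$, independent of everything else. Radon measures on $[0,\infty)$ carry the vague topology.

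\begin{theorem}\label{thm:main}
As $t\to\infty$, $(\N_t,W)$ converges in law to $(\N_\infty,W)$. In particular, under $\P^*$, $\vartheta WQ_t(R_t)$ converges in law to a standard exponential variable. Moreover,
\begin{equation}\label{main}
\lim_{t\to\infty}\ \sup_{x\in\R}\Big|\P(R_t<x)-\phi\big(\vartheta Q_t(x)\big)\Big|=0.
\end{equation}
\end{theorem}

The function $Q_t$ also controls upper deviations, at all times and levels.

\begin{theorem}\label{thm:upper}
For each $a\in(0,1)$ there is $C_a<\infty$ such that $\P(R_t\ge x)\le C_aQ_t(x)^a$ for all $t>0$ and $x\in\R$.
\end{theorem}

Theorem \ref{thm:main} determines all the limits that can arise from an affine normalization.

\begin{corollary}\label{cor:types}
Let $a_t>0$ and $b_t\in\R$. Under $\P^*$, $(R_t-b_t)/a_t$ has a non-degenerate limit in law if and only if the maximum of $\lfloor e^{\lambda t}/t\rfloor$ independent copies of $(\xi_t-b_t)/a_t$ has one. In that case $a_t\to\infty$ and, up to an affine change of variable, the limit of $(R_t-b_t)/a_t$ has distribution function
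$$\E^*\big(e^{-We^{-x}}\big)\qquad\mbox{or}\qquad \E^*\big(e^{-Wx^{-\alpha}}\big)\1_{\{x>0\}}\ \mbox{ for some }\alpha>0.$$
\end{corollary}

\begin{corollary}\label{cor:KPP}
Let $J$ be a probability measure on $\R$ with $\int e^{\theta x}J(\d x)=\infty$ for all $\theta>0$. Let $u$ and $u^{\rm lin}$ be the solutions, bounded on bounded time intervals, of
$$\partial_tu=J*u-u+u(1-u),\qquad \partial_tu^{\rm lin}=J*u^{\rm lin},$$
both with initial value $\1_{(-\infty,0]}$. Then
$$\lim_{t\to\infty}\ \sup_{x\in\R}\left|u(t,x)-\frac{u^{\rm lin}(t,x)}{t+u^{\rm lin}(t,x)}\right|=0.$$
\end{corollary}

Our last result concerns discrete time. Let $\{\xi_n\}$ be any random walk. In the associated branching random walk, each particle has $k$ children with probability $p_k$, displaced from it by independent copies of $\xi_1$. Set $\lambda:=\log m$, and replace the integrals in \eqref{def:T} by sums over $r=0,1,2,\dots$.

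\begin{theorem}\label{thm:brw}
Under Assumptions \ref{as1} and \ref{as2}, Theorems \ref{thm:main} and \ref{thm:upper} hold for the branching random walk, with $t$ running over the positive integers.
\end{theorem}

\begin{remark}\rm
(1) In the big jump domain, where $\mP(\xi_t\ge x)\sim t\Pi[x,\infty)$ (see \cite{DDS}), we have $Q_t(x)\sim e^{\lambda t}\Pi[x,\infty)$. For regularly varying tails, \eqref{main} then becomes \eqref{RSZ}.

(2) In general no single jump accounts for $R_t$. Let $\xi$ be compound Poisson with $\Pi=\sum_ke^{-\sqrt{x_k}}\delta_{x_k}$, where $x_k=2^{4^k}$. Assumption \ref{as2} holds. Along $t=x_k$, the mean number of jumps larger than $t$ in the whole tree is $O(e^{\lambda t-t^2})$. Yet $R_t/t\to\infty$ in $\P^*$-probability, by \eqref{main} and \eqref{cramer} below.

(3) For binary branching Brownian motion, the solution of $Q_t(x)=1$ is Bramson's centring, up to $O(1)$. For light tails, Addario-Berry and Reed \cite{AR} explain this factor $1/t$ by cyclic permutations of the path. In (1), the same factor arises because the big jump must occur near time $t$. Theorem \ref{thm:main} shows that the factor is exactly $1/t$, with the same constant $\vartheta$, however many jumps are involved.

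(4) The limit theorems in \cite{BDGP,DG,RSZ} treat special tails, but need only $\sum_kp_kk\log k<\infty$. In that respect they are not contained in ours. We do not determine the weakest offspring condition for Theorem \ref{thm:main}.
\end{remark}

Here is the idea of the proof. As in Spitzer's identity \cite{Spitzer}, the space-time mean measure of the process is a convolution exponential. Its exponent has tail essentially equal to $Q_t$. We split the exponent along the curve on which this tail equals $1$, and obtain two factors. The region behind the curve is closed under addition, so one factor vanishes ahead of it. The other factor has tail asymptotically proportional to $Q_t$. This is shown by a weighted norm argument in the spirit of Chover, Ney and Wainger \cite{CNW}. Their subexponentiality hypothesis is replaced by Lemma \ref{lem:key}, which holds for every heavy-tailed motion. When the factorization is inserted into McKean's equation \cite{McKean}, the nonlinear term affects the far tail only through a constant, and that constant can be computed.

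For branching random walks with light tails, the limit law is due to A\"id\'ekon \cite{Aidekon}; see \cite{BHM,CH} for results outside the boundary case. Heavy tails have been treated class by class. Regularly varying steps were studied in \cite{Durrett,BHR}, and stretched exponential steps in \cite{Gantert,DGH}. Closest to the present paper are two recent works. Dyszewski and Gantert \cite{DG} obtain the extremal process for smooth stretched exponential tails, in part outside the big jump domain. Bhattacharya, Dyszewski, Gantert and Palmowski \cite{BDGP} obtain it for two classes of tails with slowly varying logarithm, using a nonlinear normalization for one of them. The cluster law \eqref{def:T}, or its discrete version, already appears in \cite{BHR,DG,BDGP,RSZ}. For accelerating Fisher--KPP fronts under regularity conditions on the dispersal, see \cite{Garnier,CR,BGHP,Hu}.

\section{Estimates for the spatial motion}

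Constants denoted by $C$ may change from line to line. Put
$$\Psi_t(x):=\mP(\xi_t\ge x),\qquad c(t):=\frac{1-e^{-t}}t,\qquad w(t,x):=c(t)e^{\lambda t}\Psi_t(x).$$
Thus $w(t,x)=(1-e^{-t})Q_t(x)$, and $w>0$ by Assumption \ref{as2}. Since $c(t)=\int_0^1e^{-st}\d s$, Chebyshev's integral inequality gives $c(r)c(t-r)\le c(t)$. Also
\begin{equation}\label{c}
c(r)c(t-r)\le\frac2r\,c(t),\qquad 0<r\le t/2.
\end{equation}
As $\Psi_r(y)\Psi_{t-r}(x-y)\le\Psi_t(x)$, it follows that
\begin{align}
w(r,y)\,w(t-r,x-y)&\le w(t,x),&&0<r<t,\label{super}\\
w(r,y)\,w(t-r,x-y)&\le \frac2r\,w(t,x),&&0<r\le t/2.\label{super2}
\end{align}

Cram\'er's theorem \cite[Corollary 2.2.19]{DZ}, which needs no moment assumption, states that
$$\lim_{n\to\infty}\frac1n\log\Psi_n(Mn)=-\inf_{x\ge M}\sup_{\theta\in\R}\big(\theta x-\log\mE e^{\theta\xi_1}\big).$$
Under Assumption \ref{as2} only $\theta\le0$ contributes, so the supremum is at most $-\log\mP(\xi_1\le x)$. Hence
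\begin{equation}\label{cramer}
\Psi_n(Mn)=e^{-o(n)}\qquad\mbox{for every }M\in\R.
\end{equation}

\subsection{A ratio limit theorem}

The exchange argument in Step 3 below is of the kind used by Chung and Erd\H os \cite{CE}.

\begin{lemma}\label{lem:flat}
For every $K>0$,
$$\lim_{t\to\infty}\ \sup_{0\le r\le K,\,|y|\le K}\ \sup_{x\in\R}\frac{|w(t-r,x-y)-e^{-\lambda r}w(t,x)|}{1+w(t,x)}=0.$$
\end{lemma}

\noindent{\bf Proof:} It suffices to show that for all $\epsilon,D>0$ and all large $t$,
\begin{equation}\label{flat}
|\Psi_{t-r}(x-y)-\Psi_t(x)|\le\epsilon\Psi_t(x)+e^{-Dt},\qquad 0\le r\le K,\ |y|\le K,\ x\in\R.
\end{equation}
In this proof, how large $t$ must be never depends on $x$. Write $n=\lfloor t\rfloor$ and $X_i=\xi_i-\xi_{i-1}$.

{\bf Step 1.} Let $\epsilon\in(0,1/2]$ and $D>0$. Let $N$ be the number of $i\le n$ with $|X_i|>b$. If $b$ is large enough, then for all $t\ge1$,
\begin{equation}\label{few}
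\mP(N>\epsilon n)\le2^n\mP(|\xi_1|>b)^{\epsilon n}\le e^{-Dt}.
\end{equation}
By exchangeability,
$$\mP(\xi_t\ge x,|X_1|>b)=\mE(N/n;\xi_t\ge x)\le\epsilon\Psi_t(x)+e^{-Dt}.$$
Therefore
\begin{equation}\label{remove}
(1-\epsilon)\Psi_t(x)\le\Psi_{t-1}(x-b)+e^{-Dt},\qquad t\ge1,\ x\in\R.
\end{equation}

{\bf Step 2.} We claim that for all $M,\eta,D>0$ and large $t$,
\begin{equation}\label{rough}
\Psi_t(x-Mt)\le e^{\eta t}\Psi_t(x)+e^{-Dt}.
\end{equation}
We may suppose $\eta<1/2$. Apply \eqref{remove} $k=\lfloor\eta t\rfloor$ times, with $\epsilon=1/2$ and with $2D+2$ in place of $D$. This gives
$$\Psi_t(x-Mt)\le2^k\Psi_{t-k}(x-Mt-kb)+2^{k+1}e^{-(D+1)t}\le\frac{2^k\Psi_t(x)}{\Psi_k(Mt+kb)}+e^{-Dt}.$$
The denominator is $e^{-o(t)}$ by \eqref{cramer}, which proves \eqref{rough}.

{\bf Step 3.} Take $\epsilon,D,b$ as in Step 1, and let $\varrho$ be the law of $X_1$ given $|X_1|\le b$. Enlarging $b$, we may suppose that its support has diameter greater than $1$. Then $\varrho=p\varrho_0+p\varrho_1+(1-2p)\varrho_2$ for some $p\in(0,1/2)$ and probability measures $\varrho_i$ with $\inf{\rm supp}\,\varrho_1\ge1+\sup{\rm supp}\,\varrho_0$.

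Let $S_k$ be the sum of $k$ independent samples from this mixture, and let $N_i$ be the number drawn from $\varrho_i$. Changing $(N_0,N_1)$ from $(i,j)$ to $(i-1,j+1)$ multiplies its probability by $i/(j+1)$. It also increases the sum stochastically by at least $1$. Hence, by Hoeffding's inequality, there is $\eta'>0$ such that for large $k$ and all $y$,
\begin{equation}\label{switch}
P(S_k\ge y+1)\ge E\Big(\frac{N_0}{N_1+1};S_k\ge y\Big)\ge(1-\epsilon)P(S_k\ge y)-e^{-\eta'k}.
\end{equation}

Now condition on $\xi_t-\xi_n$ and on the indices and values of those $X_i$, $i\le n$, with $|X_i|>b$. Then $\xi_t=\zeta+S_{n-N}$, where $\zeta$ is known and $|S_{n-N}|\le bt$. On $\{N\le\epsilon n\}$ we apply \eqref{switch}. Its error term is needed only if $\zeta\ge x-bt$, and this forces $\xi_t\ge x-2bt$. By \eqref{few} and \eqref{rough}, for some $\eta>0$ and large $t$,
\begin{align*}
\Psi_t(x+1)&\ge(1-\epsilon)\Psi_t(x)-e^{-2\eta t}\Psi_t(x-2bt)-e^{-Dt}\\
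&\ge(1-2\epsilon)\Psi_t(x)-2e^{-Dt}.
\end{align*}
Since $\epsilon$ and $D$ are arbitrary, iteration proves \eqref{flat} for $r=0$ and every $K$.

{\bf Step 4.} Let $K$ be an integer. Choose $y_1$ with $\mP(\xi_r\ge-y_1)\ge1-\epsilon$ for all $r\le K$. For $r\le K$ and $|y|\le K$,
$$(1-\epsilon)\Psi_{t-K}(x+K+y_1)\le\Psi_{t-r}(x-y)\le(1-\epsilon)^{-1}\Psi_t(x-K-y_1).$$
By \eqref{remove}, $\Psi_{t-K}(x')\ge(1-\epsilon)^K\Psi_t(x'+Kb)-Ke^{-D(t-K)}$ for every $x'$. Step 3 removes the remaining bounded shifts in space, and \eqref{flat} follows.
\hfill$\Box$

\subsection{A key lemma on the time spent near the front}

For $r>0$ and $j\in\mathbb Z$, consider the interval
$$A_{r,j}:=\{y\in\R:\ e^{-j-1}<w(r,y)\le e^{-j}\}.$$
We know nothing about its length. Even so, a path conditioned to end above any given level is seldom in it.

\begin{lemma}\label{lem:key}
There is $C<\infty$ such that for all $t>0$, $x\in\R$, $h\ge1$ and integers $j\le h$,
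$$\int_h^{2h}\1_{\{r\le t/2\}}\,\mP(\xi_r\in A_{r,j}\,|\,\xi_t\ge x)\,\d r\le C\sqrt h.$$
\end{lemma}

\noindent{\bf Proof:} Choose $M$ with $2\mP(\xi_1>M)^{1/2}\le e^{-\lambda-2}$. By \eqref{cramer}, there is an integer $L$ such that
\begin{equation}\label{L}
w(l,Ml)\ge e\qquad\mbox{for all integers }l\ge L.
\end{equation}
Fix $s\in[0,1)$. It suffices to bound the sum of the integrand over those $r=s+k$, $k\in\mathbb N$, which lie in $[h,2h]$ and satisfy $r\le t/2$. Let $n=\lfloor t-s\rfloor$, and note that $1\le k\le n/2$ for these $k$. Call the increment $\xi_{s+i}-\xi_{s+i-1}$, $1\le i\le n$, {\it high} if it exceeds $M$, and {\it low} otherwise. Let $H_k$ be the number of high increments among the first $k$.

{\bf Step 1.} We first discard the event $\{H_k>k/2\}$, whose probability is at most $e^{-(\lambda+2)k}$. For $y\in A_{r,j}$,
$$\frac{\Psi_{t-r}(x-y)}{\Psi_t(x)}\le\frac1{\Psi_r(y)}\le e^{\lambda r+j+1}.$$
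Since $j\le r$, the Markov property gives
$$\mP(\xi_r\in A_{r,j},\,H_k>k/2\,|\,\xi_t\ge x)\le e^{\lambda r+j+1}e^{-(\lambda+2)k}\le Ce^{-k}.$$
These terms have a bounded sum.

{\bf Step 2.} Let $\mathcal G$ be generated by $\xi_s$, by $\xi_t-\xi_{s+n}$, and by the two lists of high and of low increments, each in order of appearance. Then $\{\xi_t\ge x\}\in\mathcal G$. Given $\mathcal G$, all interleavings of the two lists are equally likely. So for $i\le k/2$, on $\{H_{2k}=N\}$,
$$\mP(H_k=i\,|\,\mathcal G,H_{2k})=\binom Ni\binom{2k-N}{k-i}\Big/\binom{2k}k.$$
This vanishes unless $N\ge i$ and $2k-N\ge k/2$. The bounds $\binom li\le2^l/\sqrt{l+1}$ and $\binom{2k}k\ge4^k/(2\sqrt k)$ now yield
\begin{equation}\label{hyper}
\mP(H_k=i\,|\,\mathcal G)\le\frac3{\sqrt{i+1}},\qquad i\le k/2.
\end{equation}

{\bf Step 3.} On $\{H_k=i\}$, $\xi_{s+k}$ equals the $\mathcal G$-measurable number $y_{i,k}$ obtained by adding to $\xi_s$ the first $i$ high and the first $k-i$ low increments. If $k'\ge k+L$ and both numbers are defined, then $y_{i,k'}\le y_{i,k}+M(k'-k)$. By \eqref{super} and \eqref{L},
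$$w(s+k',y_{i,k'})\ge e\,w(s+k,y_{i,k}).$$
Hence, for each $i$, at most $L$ values of $k$ satisfy $y_{i,k}\in A_{s+k,j}$. By \eqref{hyper},
$$\sum_k\mP(\xi_{s+k}\in A_{s+k,j},\,H_k\le k/2\,|\,\mathcal G)\le\sum_{0\le i\le h}\frac{3L}{\sqrt{i+1}}\le C\sqrt h.$$
Averaging over $\{\xi_t\ge x\}$ finishes the proof.
\hfill$\Box$

\section{A factorization of the mean measure}

A {\it kernel} is a measurable family $\omega=(\omega_t)_{t>0}$ of finite signed measures on $\R$ whose total variation is bounded on bounded time intervals. We write $\omega(\d t,\d y)=\d t\,\omega_t(\d y)$ and
$$\bar\omega(t,x):=\omega_t[x,\infty),\qquad
(\omega*\omega')_t:=\int_0^t\omega_r*\omega'_{t-r}\,\d r,\qquad
\hat\omega:=\int_0^\infty e^{-\lambda r}\omega_r(\R)\,\d r.$$
The map $\omega\mapsto\hat\omega$ is multiplicative where it converges absolutely. A finite measure $\pi$ on $\R$ is regarded as sitting at time $0$, so that $(\pi*\omega)_t=\pi*\omega_t$. This gives a commutative algebra with unit $\delta:=\delta_0$. On a bounded time interval, the total variation of $(\omega^{*j})_t$ is at most $C^jt^{j-1}/(j-1)!$. So the power series used below converge and obey the usual identities. We write $e^\omega:=\delta+\sum_{j\ge1}\omega^{*j}/j!$.

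We shall often use the following fact. If one non-negative measure has a smaller tail function than another, then it gives a smaller integral to every non-negative non-decreasing function.

\subsection{Convolution estimates}

Let $I_-:=(2/3,1)$ and $I_+:=(1,1+\varepsilon_0)$. For each choice of sign, let $\K_\pm$ be the set of non-negative kernels such that
$$\|\omega\|_a:=\sup_{t>0,\,x\in\R}\frac{\bar\omega(t,x)}{w(t,x)^a}<\infty\qquad\mbox{for all }a\in I_\pm.$$
Let $\ell$ be the kernel with $\bar\ell=w$, that is, $\ell_t=c(t)e^{\lambda t}\mP(\xi_t\in\cdot)$.

\begin{lemma}\label{lem:conv}
Let $\omega\in\K_\pm$ and $a\in I_\pm$. There are $C,d>0$ such that
\begin{equation}\label{conv1}
\int w(r,y)^{-a}\omega_r(\d y)\le C,\qquad r>0,
\end{equation}
and, for all $K\ge1$, $t\ge2K$ and $x\in\R$,
\begin{equation}\label{conv2}
\int_K^{t/2}\d r\int w(t-r,x-y)^a\,\omega_r(\d y)\le CK^{-d}w(t,x)^a.
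\end{equation}
\end{lemma}

\noindent{\bf Proof:} Choose $\eta>0$ with $[a-\eta,a+\eta]\subset I_\pm$. Then $\bar\omega\le Cw^ae^{-\eta|\log w|}$. Hence $\omega_r(A_{r,j})\le Ce^{-aj-\eta|j|}$, and summing over $j$ gives \eqref{conv1}. If $a>1$, then \eqref{conv2} follows from \eqref{super2} and \eqref{conv1}, with $d=a-1$.

Let $a\in I_-$. The function $\psi(s):=s^{a-1}e^{-\eta|\log s|}$ is non-increasing, because $a+\eta<1$. So the measure $\psi(w(r,y))\ell_r(\d y)$ has tail at least $\psi(w)w\ge\bar\omega/C$. Therefore the inner integral in \eqref{conv2} is at most
$$C\sum_{j\in\mathbb Z}e^{-\eta|j|}\int_{A_{r,j}}\big[w(r,y)w(t-r,x-y)\big]^a\,\frac{\ell_r(\d y)}{w(r,y)}.$$
The measure $\ell_r(\d y)/w(r,y)$ gives mass at most $e$ to $A_{r,j}$. By H\"older's inequality and \eqref{c}, the $j$-th integral is at most
$$e^{1-a}\Big(\int_{A_{r,j}}w(t-r,x-y)\ell_r(\d y)\Big)^a\le Cr^{-a}w(t,x)^a\,\mP(\xi_r\in A_{r,j}|\xi_t\ge x)^a.$$
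For $j\le h$ we use Lemma \ref{lem:key} and Jensen's inequality. For $j>h$ we bound the probability by $1$. This gives
$$\sum_je^{-\eta|j|}\int_h^{2h}\1_{\{r\le t/2\}}r^{-a}\,\mP(\xi_r\in A_{r,j}|\xi_t\ge x)^a\,\d r\le Ch^{1-3a/2}+Che^{-\eta h}.$$
Summing over $h=K,2K,4K,\dots$ proves \eqref{conv2} with $d=3a/2-1>0$.
\hfill$\Box$

\begin{lemma}\label{lem:closed}
If $\omega,\omega'\in\K_\pm$, then $\omega*\omega'$ and $e^\omega-\delta$ belong to $\K_\pm$. Moreover, for each $a\in I_\pm$ there is $C$ with $\|\omega^{*j}\|_a\le C^j$ for all $j\ge1$.
\end{lemma}

\noindent{\bf Proof:} Use \eqref{super} and \eqref{conv1} for $r\le1$, and \eqref{conv2} for $r>1$. We get a constant $C_\omega$, independent of $\omega'$, such that
$$\int_0^{t/2}(\omega_r*\omega'_{t-r})[x,\infty)\,\d r\le C_\omega\|\omega'\|_a\,w(t,x)^a.$$
Exchanging $\omega$ and $\omega'$ covers $r>t/2$, so $\omega*\omega'\in\K_\pm$. If $j\ge2$ and $r_1+\dots+r_j=t$, then $r_1\le t/2$ or $r_2\le t/2$. By symmetry, $\|\omega^{*j}\|_a\le2C_\omega\|\omega^{*(j-1)}\|_a$. The other assertions follow.
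\hfill$\Box$

The next lemma says that, in a convolution, one of the two factors stays in the region $B_K:=(0,K]\times(-\infty,K]$.

\begin{lemma}\label{lem:local}
For each $\Omega\in\K_-$ there are numbers $\epsilon_K$, tending to $0$ as $K\to\infty$, with the following property. Let $\omega,\omega'$ be kernels such that the tails of $|\omega|$ and $|\omega'|$ are at most $\bar\Omega$. If $t>2K$ and $w(t,x)\le1$, then $\overline{\omega*\omega'}(t,x)$ differs by at most $\epsilon_K$ from
$$\int_{B_K}\bar\omega'(t-r,x-y)\,\omega(\d r,\d y)+\int_{B_K}\bar\omega(t-r,x-y)\,\omega'(\d r,\d y).$$
\end{lemma}

\noindent{\bf Proof:} Fix $a\in I_-$ and split the convolution at time $t/2$. For each $r$, the function $y\mapsto\1_{\{(r,y)\notin B_K\}}w(t-r,x-y)^a$ is non-decreasing. So the difference is at most
$$2\|\Omega\|_a\int_{\{r\le t/2\}\setminus B_K}w(t-r,x-y)^a\,\Omega(\d r,\d y).$$
By \eqref{conv2} and \eqref{super}, for any $K_0\in[1,K]$ this is at most
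$$CK_0^{-d}+C\int_0^{K_0}\d r\int_{(K,\infty)}w(r,y)^{-a}\,\Omega_r(\d y).$$
By \eqref{conv1}, the second term tends to $0$ as $K\to\infty$ with $K_0$ fixed.
\hfill$\Box$

\subsection{The two factors}

Let $\nu_t:=e^{\lambda t}\mP(\xi_t\in\cdot)$ be the mean measure of $\mathbb X_t$, and put $\kappa_t:=e^{-t}\nu_t$. Then $(\kappa^{*j})_t=\frac{t^{j-1}}{(j-1)!}e^{-t}\nu_t$. It follows that $\sum_{j\ge1}\kappa^{*j}=\nu$ and $\sum_{j\ge1}\kappa^{*j}/j=\ell$. Split $\ell=\sigma+\tau$, where the non-negative kernels $\sigma$ and $\tau$ are given by
$$\bar\sigma=w\wedge1,\qquad\bar\tau=(w-1)^+.$$
We obtain the factorization
\begin{equation}\label{WH}
(\delta-\kappa)^{-1}=\delta+\nu=e^\sigma*e^\tau.
\end{equation}
Each $\tau_t$ is carried by $\{y:w(t,y)\ge1\}$. By \eqref{super}, so is $(\tau^{*j})_t$. Hence
\begin{equation}\label{behind}
\overline{\tau^{*j}}(t,x)=0\qquad\mbox{if }w(t,x)<1\mbox{ and }j\ge1.
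\end{equation}
Clearly $\sigma\in\K_-$, $\tau\in\K_+$ and $\hat\sigma\le1/\lambda$. By Lemma \ref{lem:closed},
\begin{equation}\label{Sigma}
\Sigma:=e^\sigma-\delta\in\K_-,\qquad e^\tau-\delta\in\K_+.
\end{equation}

\begin{lemma}\label{lem:Sigma}
For every $z_0\in(0,1)$,
$$\lim_{t\to\infty}\ \sup_{x:\,w(t,x)\le z_0}\big|\bar\Sigma(t,x)-e^{\hat\sigma}w(t,x)\big|=0.$$
\end{lemma}

\noindent{\bf Proof:} We show by induction on $j$ that
\begin{equation}\label{powers}
\overline{\sigma^{*j}}(t_n,x_n)\to j\hat\sigma^{j-1}z\qquad\mbox{whenever }t_n\to\infty,\ w(t_n,x_n)\to z\in[0,1).
\end{equation}
This is clear for $j=1$. Suppose it holds for $j$, and apply Lemma \ref{lem:local} to $\sigma$ and $\sigma^{*j}$. By Lemma \ref{lem:flat}, $w(t_n-r,x_n-y)\to ze^{-\lambda r}$ on $B_K$, and these numbers are all less than $1$ for large $n$. By bounded convergence, the sum of the two integrals in Lemma \ref{lem:local} tends to
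$$j\hat\sigma^{j-1}z\int_{B_K}e^{-\lambda r}\sigma(\d r,\d y)+z\int_{B_K}e^{-\lambda r}\sigma^{*j}(\d r,\d y).$$
As $K\to\infty$ this tends to $(j+1)\hat\sigma^jz$, which proves \eqref{powers}. The bound $\|\sigma^{*j}\|_a\le C^j$ allows us to divide by $j!$ and sum. Thus $\bar\Sigma(t_n,x_n)\to e^{\hat\sigma}z$, and the lemma follows by passing to subsequences.
\hfill$\Box$

\section{Proofs of the main results}

A linear change of time multiplies $Q$ by a constant and divides $\vartheta$ by the same constant. It leaves $W$ and the law of $T$ unchanged. So in proving Theorems \ref{thm:main} and \ref{thm:upper} we may assume that $\beta m\le1/2$. Put
$$G(s):=\beta\big(f(1-s)-1+ms\big),\qquad s\in[0,1].$$
Then $G(0)=0$ and $0\le G'\le1/2$. Since $(1-s)^k-1+ks\le(ks)\wedge(ks)^2$, Assumption \ref{as1} gives
\begin{equation}\label{G}
G(s)\le Cs^{1+\varepsilon_0}.
\end{equation}

Let $\pi$ be a sub-probability measure on $(-\infty,0]$. Give the particles independent marks $Y^v$ with law $\pi$, the missing mass being placed at $-\infty$. Define
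$$u_\pi(t,x):=\P\Big(\max_{v\in\LL_t}(\xi^v_t+Y^v)\ge x\Big).$$
Note that $u_\pi(t,x)\le u_\delta(t,x)=\P(R_t\ge x)$. Let $\mu,\gamma,U$ be the non-negative kernels, depending on $\pi$, given by
$$\bar\mu=u_\pi,\qquad\bar\gamma=G(u_\pi),\qquad U=\mu-\gamma.$$
Conditioning on the first branching time gives $\mu=\kappa'*(\pi+\beta m\mu-\gamma)$, where $\kappa'_t=e^{-\beta t}\mP(\xi_t\in\cdot)$. Since $\sum_{j\ge1}(\beta m)^{j-1}(\kappa')^{*j}=\nu$, this is equivalent to
\begin{equation}\label{KPP}
\mu=\nu*(\pi-\gamma).
\end{equation}
Together with \eqref{WH}, it yields the identity on which the proofs rest:
\begin{equation}\label{identity}
\pi+U=(\delta+\nu)*(\pi-\gamma)=e^\sigma*e^\tau*(\pi-\gamma).
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}

Take $\pi=\delta$. By \eqref{identity} and \eqref{WH},
$$(\delta-\kappa)*(\delta+U)=\delta-\gamma,\qquad(\delta-\kappa)*(\delta+\Sigma)=e^{-\tau}.$$
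So $\Delta:=U-\Sigma$ satisfies $\Delta=\kappa*\Delta-\gamma-(e^{-\tau}-\delta)$. Where $w<1$, \eqref{behind} gives $\bar\Delta\le\overline{\kappa*\Delta}$. Where $w\ge1$, we have $\bar U\le1=\bar\sigma\le\bar\Sigma$, so $\bar\Delta\le0$. Hence $\rho(t):=\sup_x\bar\Delta(t,x)^+\le1$ satisfies
$$\rho(t)\le\int_0^te^{\lambda r}\rho(t-r)\,\d r.$$
By Gronwall's lemma, $\rho\equiv0$. Since $s-G(s)$ is increasing and at least $s/2$, we obtain for every $\pi$ that
\begin{equation}\label{apriori}
u_\pi/2\le\bar U\le\bar\Sigma.
\end{equation}
By \eqref{Sigma}, $u_\pi\le C_aw^a$ for $a\in I_-$. As $u_\pi\le1$, this extends to all $a\in(0,1)$. Finally, $w(t,x)\le Q_t(x)$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

Fix $b\in I_+$. We first evaluate $u_\pi$ ahead of the front.

\begin{proposition}\label{prop:tail}
There is $C<\infty$ with the following property. Suppose that $t_n\to\infty$ and $w(t_n,x_n)\to z\in(0,1)$. Put $g_n(y):=w(t_n,x_n-y)\wedge1$ and $g_n(-\infty):=0$. Then for any sequence $\pi_n$ of sub-probability measures on $(-\infty,0]$,
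$$\limsup_{n\to\infty}\left|u_{\pi_n}(t_n,x_n)-\int_0^\infty e^{-\lambda r}\,\E g_n\Big(\max_{v\in\LL_r}Y^v\Big)\d r\right|\le Cz^b,$$
where the marks have law $\pi_n$.
\end{proposition}

\noindent{\bf Proof:} We omit the index $n$ from $\pi$ and from the associated kernels. For a measure $\chi$ on $[0,\infty)\times\R$, write
$$\langle\chi\rangle_n:=\int e^{-\lambda r}g_n(y)\,\chi(\d r,\d y).$$

{\bf Step 1.} By \eqref{identity}, we can define a signed kernel $F$ by either of the expressions
\begin{equation}\label{F}
\pi+F=e^{-\sigma}*(\pi+U)=e^\tau*(\pi-\gamma).
\end{equation}
The first gives $|F|\le\Sigma*\pi+U+\Sigma*U$. By \eqref{apriori}, the tail of $|F|$ is at most that of
$$\Omega:=2\Sigma+\Sigma*\Sigma\in\K_-.$$
The kernel $\Omega$ does not depend on $\pi$, and $\hat\Omega=e^{2\hat\sigma}-1<\infty$.

The second expression and \eqref{behind} give $\bar F=-\overline{e^\tau*\gamma}$ wherever $w<1$. The tail of $\gamma$ is largest when $\pi=\delta$. In that case $\gamma\in\K_+$ by \eqref{G} and the bounds $u_\delta\le C_aw^a$, $a\in(0,1)$. By \eqref{Sigma} and Lemma \ref{lem:closed}, uniformly in $\pi$,
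\begin{equation}\label{Fsmall}
|\bar F(t,x)|\le Cw(t,x)^b\qquad\mbox{if }w(t,x)<1.
\end{equation}

{\bf Step 2.} From \eqref{F} we have $U=F+\Sigma*\pi+\Sigma*F$. Fix $K$. By Lemma \ref{lem:flat} and monotonicity, $w(t_n-r,x_n-y)\le ze^{-\lambda r}+o(1)$ uniformly in $0\le r\le K$ and $y\le K$. By \eqref{Fsmall} and Lemmas \ref{lem:flat} and \ref{lem:Sigma}, uniformly in the same range,
\begin{align*}
|\bar F(t_n-r,x_n-y)|&\le Cz^be^{-\lambda r}+o(1),\\
\bar\Sigma(t_n-r,x_n-y)&=e^{\hat\sigma}e^{-\lambda r}g_n(y)+o(1).
\end{align*}
We use these with $r=0$ for the terms $F$ and $\Sigma*\pi$, and in Lemma \ref{lem:local} for the term $\Sigma*F$. This gives
$$\big|\bar U(t_n,x_n)-e^{\hat\sigma}\langle\pi+F\rangle_n\big|\le C(1+\hat\Sigma)z^b+\epsilon_K+e^{\hat\sigma}\int_{B_K^c}e^{-\lambda r}\Omega(\d r,\d y)+o(1).$$
Let $n\to\infty$ and then $K\to\infty$. Since also $0\le u_\pi-\bar U\le Cw^b$,
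\begin{equation}\label{step2}
\limsup_{n\to\infty}\big|u_\pi(t_n,x_n)-e^{\hat\sigma}\langle\pi+F\rangle_n\big|\le Cz^b.
\end{equation}

{\bf Step 3.} By Lemma \ref{lem:flat},
\begin{equation}\label{shift}
\lim_{n\to\infty}\sup_y|g_n(y+y')-g_n(y)|=0\qquad\mbox{for each }y'\in\R.
\end{equation}
The measures $\pi,\mu_r,\gamma_r,U_r$ have mass at most $1$, and $\hat\Sigma<\infty$. So \eqref{F}, \eqref{shift} and dominated convergence give
\begin{equation}\label{step3}
e^{\hat\sigma}\langle\pi+F\rangle_n=\langle\pi+U\rangle_n+o(1).
\end{equation}
Now $\pi+U=(\pi-\gamma)+\mu$. Integrating $g_n$ against \eqref{KPP} at time $K$ and using \eqref{shift}, we find
$$e^{-\lambda K}\mu_K(g_n)=\pi(g_n)-\int_0^Ke^{-\lambda r}\gamma_r(g_n)\,\d r+o(1).$$
Hence $\limsup_n|\langle\pi-\gamma\rangle_n|\le(1+\lambda^{-1})e^{-\lambda K}$ for every $K$, that is, $\langle\pi-\gamma\rangle_n\to0$. Finally, $\LL_r$ is finite, so \eqref{shift} also gives
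$$\langle\mu\rangle_n=\int_0^\infty e^{-\lambda r}\,\E g_n\Big(\max_{v\in\LL_r}Y^v\Big)\d r+o(1).$$
Combining these facts with \eqref{step2} and \eqref{step3} proves the proposition.
\hfill$\Box$

\bigskip

We pass from the tail to the full law by conditioning on an early time, as in \cite{LS}.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}:} Write $N_t(x):=\mathbb X_t[x,\infty)$. Fix $0<z_1<\dots<z_k$ and $s_1,\dots,s_k\in[0,1]$. With the convention $0^0=1$, put
$$\varphi(z):=\prod_{i:\,z_i\ge z}s_i,\qquad \Gamma(\varphi):=\int_0^\infty e^{-\lambda r}\int_0^\infty\E\big(1-\varphi(z)^{Z_r}\big)\,\d z\,\d r.$$
By \eqref{def:T}, the conditional mean of $\prod_is_i^{\N_\infty[0,z_i]}$ given $W$ is $e^{-\Gamma(\varphi)W}$. We claim that if $t_n\to\infty$ and $Q_{t_n}(x_n^i)\to z_i$ for each $i$, then
\begin{equation}\label{fdd}
\lim_{n\to\infty}\E\Big(e^{-\theta W}\prod_is_i^{N_{t_n}(x^i_n)}\Big)=\phi\big(\theta+\Gamma(\varphi)\big),\qquad\theta\ge0.
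\end{equation}

For large $n$ we have $x_n^1>\dots>x_n^k=:x_n$. Let $\pi_n$ put mass $\varphi(z_{i+1})-\varphi(z_i)$ at $x_n-x_n^i$, where $\varphi(z_{k+1}):=1$. Then, for all $t$ and $y$,
$$1-u_{\pi_n}(t,x_n-y)=\E\prod_is_i^{N_t(x_n^i-y)}.$$
Fix $y\in\R$ and $h>0$ with $z_ke^{-\lambda h}<1$. Apply Proposition \ref{prop:tail} at $(t_n-h,x_n-y)$. By Lemma \ref{lem:flat}, the corresponding functions satisfy $g_n(x_n-x_n^i)\to e^{-\lambda h}z_i$. The largest mark at time $r$ is at least $x_n-x_n^i$ with probability $\E(1-\varphi(z_i)^{Z_r})$. Thus
$$\limsup_{n\to\infty}\big|u_{\pi_n}(t_n-h,x_n-y)-e^{-\lambda h}\Gamma(\varphi)\big|\le Cz_k^be^{-b\lambda h}.$$
By the branching property,
$$V_{n,h}:=\E\Big(\prod_is_i^{N_{t_n}(x^i_n)}\,\Big|\,\mathcal F_h\Big)=\prod_{v\in\LL_h}\big(1-u_{\pi_n}(t_n-h,x_n-\xi^v_h)\big).$$
So for large $h$, all limit points of $V_{n,h}$ as $n\to\infty$ lie between the two numbers
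$$\big(1-e^{-\lambda h}\Gamma(\varphi)\pm Cz_k^be^{-b\lambda h}\big)^{Z_h}.$$
Since $b>1$, both tend almost surely to $e^{-\Gamma(\varphi)W}$ as $h\to\infty$. Hence
$$\lim_{h\to\infty}\limsup_{n\to\infty}\E\big|V_{n,h}-e^{-\Gamma(\varphi)W}\big|=0.$$
Approximating $W$ by the $\mathcal F_h$-measurable variable $e^{-\lambda h}Z_h$, we obtain \eqref{fdd}.

For $z>0$, let $x_t(z):=\inf\{x:Q_t(x)\le z\}$, which is finite for large $t$. Then $Q_t(x_t(z)+1)\le z<Q_t(x_t(z)-1)$, and both sides tend to $z$ by Lemma \ref{lem:flat}. Also,
$$N_t(x_t(z)+1)\le\N_t[0,z]\le N_t(x_t(z)-1).$$
So \eqref{fdd} remains true with $\N_{t_n}[0,z_i]$ in place of $N_{t_n}(x_n^i)$. Thus the masses of any finitely many intervals $[0,z_i]$ converge in law, jointly with $W$. This proves that $(\N_t,W)$ converges in law to $(\N_\infty,W)$. On $\mathcal S$, $Q_t(R_t)$ is the smallest atom of $\N_t$, and the second assertion follows.

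To prove \eqref{main}, it suffices to consider sequences with $t_n\to\infty$ and $Q_{t_n}(x_n)\to z\in[0,\infty]$. If $0<z<\infty$, then \eqref{fdd} with $k=1$ and $s_1=\theta=0$ gives $\P(R_{t_n}<x_n)\to\phi(\vartheta z)$. The cases $z=0$ and $z=\infty$ follow by comparison with the levels $x_t(z')\pm1$, $0<z'<\infty$. In the latter case we also use $\P(R_t<x)\ge\P(Z_t=0)\to\P(W=0)$.
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{cor:types}:} The function $\phi^*(\theta):=\E^*(e^{-\theta W})$ is a decreasing homeomorphism from $[0,\infty]$ onto $[0,1]$. Since $\P(Z_t>0,\mathcal S^c)\to0$, \eqref{main} gives
$$\P^*(R_t<x)=\phi^*(\vartheta Q_t(x))+o(1)$$
uniformly in $x$. For the maximum of $\lfloor e^{\lambda t}/t\rfloor$ independent copies of $\xi_t$, the corresponding probability is $e^{-Q_t(x)}+o(1)$. So each of the two convergences means that $Q_t(a_tx+b_t)\to\Lambda(x)$ at continuity points, where $e^{-\Lambda}$ is a non-degenerate distribution function.

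Suppose this holds. If $a_t$ were bounded along a sequence of times tending to infinity, Lemma \ref{lem:flat} would make $\Lambda$ constant. Hence $a_t\to\infty$. The same lemma gives $Q_{t+s}(a_tx+b_t)\to e^{\lambda s}\Lambda(x)$ for $s>0$. Thus $R_{t+s}$ has non-degenerate limits under both normalizations $(a_t,b_t)$ and $(a_{t+s},b_{t+s})$. By convergence of types \cite[Proposition 0.2]{Resnick},
$$e^{\lambda s}\Lambda(x)=\Lambda(A(s)x+B(s)),\qquad A(s)=\lim_{t\to\infty}a_t/a_{t+s},$$
for some $B(s)\in\R$. So $e^{-\Lambda}$ is max-stable. By the Fisher--Tippett--Gnedenko theorem \cite[Proposition 0.3]{Resnick}, it is of Gumbel, Fr\'echet or Weibull type. In the Weibull case, $\Lambda(x)$ is a multiple of $((x_0-x)^+)^\alpha$, so $A(1)=e^{\lambda/\alpha}>1$. This contradicts $a_t\to\infty$. The other two types give the stated laws.
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Corollary \ref{cor:KPP}:} Take $\beta=1$, $p_2=1$, and let $\xi$ jump at rate $1$ with jump law $J$. Then $u(t,x)=\P(R_t\ge x)$ and $u^{\rm lin}(t,x)=tQ_t(x)$. Here $\vartheta=1$ and $W$ is standard exponential, so $1-\phi(\theta)=\theta/(1+\theta)$. Now apply \eqref{main}.
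\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:brw}}

Kernels are now indexed by the positive integers, and integrals in time become sums. Take $c(n):=1/(2n)$, so that $w(n,x)=Q_n(x)/2$. Then \eqref{c}--\eqref{cramer} hold. The proofs of Lemmas \ref{lem:flat} and \ref{lem:key} used only the increments over unit intervals, so they apply to any random walk (with $s=0$ in the second). Lemmas \ref{lem:conv}--\ref{lem:local} follow as before.

Let $\kappa$ equal $\nu_1$ at time $1$ and vanish at other times. Then $\sum_{j\ge1}\kappa^{*j}=\nu$ and $\sum_{j\ge1}\kappa^{*j}/j=2\ell$. So \eqref{WH}--\eqref{Sigma} hold with
$$\bar\sigma=2(w\wedge1),\qquad\bar\tau=2(w-1)^+,$$
and Lemma \ref{lem:Sigma} holds with $2e^{\hat\sigma}w$ in place of $e^{\hat\sigma}w$.

Define $G$ with $\beta=1$, and put $\tilde u(n,x):=\mE u_\pi(n-1,x-\xi_1)$. The branching property gives
$$u_\pi=1-f(1-\tilde u)=m\tilde u-G(\tilde u).$$
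With $\bar\mu=u_\pi$ and $\bar\gamma=G(\tilde u)$, this reads $\mu=\kappa*(\pi+\mu)-\gamma$. Hence \eqref{identity} holds with $U:=\mu$, and no upper bound on $G'$ is needed. By concavity, $u_\pi\ge(1-p_0)\tilde u$, so again $\bar\gamma\le Cu_\pi^{1+\varepsilon_0}$.

The proof of Theorem \ref{thm:upper} now applies. So does that of Proposition \ref{prop:tail} up to \eqref{step3}, with $2g_n$ in place of $g_n$. Since $U=\mu$, \eqref{shift} shows that the main term in the proposition becomes
$$2\langle\pi+\mu\rangle_n=\sum_{r\ge0}m^{-r}\,\E\Big[2g_n\Big(\max_{v\in\LL_r}Y^v\Big)\Big]+o(1).$$
As $2w=Q$, the proof of Theorem \ref{thm:main} goes through with $\Gamma(\varphi)$ defined by a sum over $r\ge0$.
\hfill$\Box$

\end{document}
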